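# Path-sums of minimum depth: inversion height is pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The path-sum theorem of Giscard, Thwaite and Jaksch writes the sum of all walks between two vertices of a digraph with noncommuting weights as a finite branched continued fraction. We give a formula for this sum with the least possible number of nested inversions, for every digraph. When every vertex has a loop, that number is the directed pathwidth plus one. More generally, we determine the inversion height of every noncommutative rational function. We also prove that the smallest formula for a function of height $h$ has exactly $3^{h-1}$ occurrences of variables. This raises the Ehrenfeucht–Zeiger lower bound for expressions for the walks of a complete digraph from $2^{n-1}$ to $3^{n-1}$.

## 1. Introduction

Let $K$ be a field, $X$ an infinite set of noncommuting variables, and $\mathbb F$ the free skew field on $X$ over $K$ [4]. A *formula* is a rooted tree whose leaves are scalars or variables and whose other gates are binary sums, binary products and inverses. It must never invert $0\in\mathbb F$. For infinite $K$, two formulas have the same value exactly when they agree on square matrices of every size, wherever both are defined [1].

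The *depth* of a formula is its largest number of nested inversions. Its *size* is the number of occurrences of variables. The *inversion height* $\operatorname{ht}(r)$ of $r\in\mathbb F$ is the least depth of a formula for $r$.

Let $G$ be a digraph on $n$ vertices, with loops allowed. Put $A_{\mu\nu}=x_{\mu\nu}\in X$ if $\nu\to\mu$ is an edge, and $A_{\mu\nu}=0$ otherwise. The sum of all walks from $\alpha$ to $\omega$, written from right to left, is
$$W_{\omega\alpha}=\big((I-A)^{-1}\big)_{\omega\alpha}.$$
Vertices on no such walk can be deleted, so **we assume that every vertex lies on a walk from $\alpha$ to $\omega$.**

### Previous results

* The path-sum theorem [8, 9] expresses $W_{\omega\alpha}$ as a sum over simple paths, dressed by continued fractions over simple cycles. For an undirected graph with all loops, its depth is the number of vertices of a longest simple path starting at $\alpha$.
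* For regular expressions, which have no subtraction, the least star depth for the set of walks is the cycle rank of $G$ (Eggan [6], McNaughton [14]).
* For arbitrary formulas, Reutenauer [16] proved that the entries of the inverse of a generic $n\times n$ matrix have height $n$. This settles the complete digraph. He also characterized the *star* height of a rational series through its minimal representations; see [3, Ch. 4]. Herbera and Sánchez [11] used his first result to construct elements of arbitrary inversion height in two variables.
* For the complete digraph, regular expressions need at least $2^{n-1}$ letters (Ehrenfeucht and Zeiger [7]; see the survey [10]). Arbitrary formulas need size $2^{\Omega(n)}$, because height is $O(\log(\text{size}))$ (Hrubeš and Wigderson [12]).

### New results

Let $\Gamma(S)$ be the set of heads of edges with tail in $S$. For an ordering $v_1,\dots,v_n$ of the vertices put $S_j=\{v_1,\dots,v_j\}$, and define
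$$w(G)=\min_{\text{orderings}}\ \max_{1\le j\le n}\ |\Gamma(S_j)\setminus S_{j-1}|.$$
Replacing $S_{j-1}$ by $S_j$ gives the directed vertex separation number. This equals the directed pathwidth $\operatorname{dpw}(G)$, which for undirected graphs is the usual pathwidth [13, 17]. Thus $w(G)$ is $\operatorname{dpw}(G)$ or $\operatorname{dpw}(G)+1$, and it is $\operatorname{dpw}(G)+1$ if every vertex has a loop.

**Theorem 1 (optimal path-sum).** *We have $\operatorname{ht}(W_{\omega\alpha})=w(G)$. More precisely:*

*(a) The recursion of Section 4.1 computes all entries of $(I-A)^{-1}$ with depth at most $w(G)$. With intermediate results reused, it takes at most $n$ inversions and $O(n^3)$ other operations. For infinite $K$ and each $d\ge1$, it is defined on a nonempty Zariski-open set of $d\times d$ matrix weights.*

*(b) Every formula for $W_{\omega\alpha}$ has depth at least $w(G)$. The same holds for every rational series whose support is the set of walks from $\alpha$ to $\omega$.*

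Here are some examples with all loops present. For the path and the grid, $\alpha$ is an end or a corner.

| Graph | Depth in [8, 9] | Best regular expression | Theorem 1 |
|---|---|---|---|
| path, $n\ge2$ | $n$ | $\lceil\log_2(n+1)\rceil$ | $2$ |
| cycle, $n\ge 3$ | $n$ | $1+\lceil\log_2 n\rceil$ | $3$ |
| $k\times m$ grid, $2\le k\le m$ | $km$ | $\ge\log_2(km+1)$ | $k+1$ |

Theorem 1 rests on a general result. A *pencil* is a square matrix $L=L_0+\sum_x L_x\,x$, where the sum is finite and the coefficient matrices are over $K$. It is *$h$-Hessenberg* if
$$L_{ij}=0\ \text{ for } i>j+h,\qquad L_{ij}\in K\ \text{ for } i=j+h.$$
Its *width* $w(L)$ is the least $h\ge0$ such that $PLQ$ is $h$-Hessenberg for some invertible matrices $P,Q$ over $K$.

A *realization* of $r$ is an identity $r=d+bL^{-1}c$. Here the *core* $L$ is an invertible pencil, possibly empty, and $d$ and the entries of the row $b$ and the column $c$ have degree at most one.

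**Theorem 2.** *For every $r\in\mathbb F$, $\operatorname{ht}(r)$ equals the width of the core of any realization of $r$ of least dimension. The height is computable from a formula for $r$ when $K$ is finite, or is the field of algebraic or of real algebraic numbers.*

**Theorem 3.** *For $h\ge1$, the least size of a formula whose value has height $h$ is exactly $3^{h-1}$.*

**Corollary 4.** *If $w(G)\ge1$, every formula for $W_{\omega\alpha}$ has size at least $3^{w(G)-1}$. Every regular expression for the walks from $\alpha$ to $\omega$ has at least that many letters. For the complete digraph with loops, the bound is $3^{n-1}$.*

To my knowledge these results are new, apart from Reutenauer's case of Theorem 1 and the classical upper bounds for banded matrices mentioned in Section 4.1.

**Matrix functions.** In [8], the blocks of $M^{-1}$, $M^q$, $\exp(\tau M)$ and $\log M$ are obtained by scalar transforms from path-sums for $(aI+bM)^{-1}$, with $a,b\in K=\mathbb C(z)$ and $b\ne0$. Suppose the blocks of $M$ are independent variables placed according to $G$, including all diagonal blocks. An invertible affine change of variables turns $aI+bM$ into $I-A$. So all four path-sums can be replaced by formulas of depth $\operatorname{dpw}(G)+1$, and by none of smaller depth.

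**Limitations.** The optimal formulas may invert off-diagonal blocks, so they apply to partitions into square blocks of equal size. We make no claim about numerical stability. For the complete digraph, elimination gives formulas of size $4^{n-1}$, and we do not close the gap between $3^{n-1}$ and $4^{n-1}$.

## 2. Pencils

For an $N\times N$ pencil $L$ and a subspace $U\subseteq K^N$, put $L[U]=L_0U+\sum_xL_xU$. We use the following published fact.

**Cohn's criterion** ([4, §4.5 and Cor. 6.3.6]). *$L$ is invertible over $\mathbb F$ if and only if $\dim L[U]\ge\dim U$ for every subspace $U\subseteq K^N$.*

For invertible $L$, call $U$ *tight* if $\dim L[U]=\dim U$. In bases adapted to $U$ and $L[U]$, the pencil is then block upper triangular. Its diagonal blocks, denoted $L|U$ and $L/U$, are square and invertible.

A basis of the domain gives a complete flag $(U_j)$, and a basis of the codomain gives a complete flag $(V_j)$. Set $V_j=K^N$ for $j\ge N$. The pencil is $h$-Hessenberg in these bases exactly when
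$$\partial_j:=L_0U_{j-1}+\sum_xL_xU_j\ \subseteq\ V_{j-1+h}\qquad(1\le j\le N).\tag{1}$$

**Lemma 5.** *Let $L$ be invertible and $h$-Hessenberg for two given flags, and let $U$ be tight. Then $L|U$ and $L/U$ are $h$-Hessenberg for the induced flags. In particular, both have width at most $w(L)$.*

*Proof.* Fix $j$. Put $V=L[U]$, $D=V_{j-1+h}$ and $a=\dim(U_{j-1}\cap U)$. We have $D\cap V\supseteq L[U_{j-1}\cap U]$ and $D+V\supseteq L[U_{j-1}+U]$. Cohn's criterion gives
$$\dim(D\cap V)\ge a,\qquad \dim(D+V)\ge j-1+\dim U-a.$$
The sum of these two dimensions is $\dim D+\dim V\le j-1+h+\dim U$. Hence
$$\dim(D\cap V)\le a+h,\qquad \dim\big((D+V)/V\big)\le (j-1-a)+h.$$

At step $j$, either the induced flag of $U$ grows from dimension $a$, or the induced flag of $K^N/U$ grows from dimension $j-1-a$. The corresponding space $\partial$ lies in $D\cap V$ or in $(D+V)/V$, respectively. These are members of the induced codomain flags, so the two bounds give (1). ∎

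We use two inversion rules. They hold in any ring in which the inverses on the right exist:
$$\begin{pmatrix}B&C\\0&D\end{pmatrix}^{-1}=\begin{pmatrix}B^{-1}&-B^{-1}CD^{-1}\\0&D^{-1}\end{pmatrix},\tag{2}$$
$$\begin{pmatrix}b&d\\B&c\end{pmatrix}^{-1}=\begin{pmatrix}-B^{-1}cs^{-1}&B^{-1}+B^{-1}cs^{-1}bB^{-1}\\ s^{-1}&-s^{-1}bB^{-1}\end{pmatrix},\qquad s=d-bB^{-1}c.\tag{3}$$
In (3), $b$ is a row, $c$ is a column, and $d$ is the top right entry. Over $\mathbb F$, if $B$ is invertible, then the bordered matrix is invertible exactly when $s\neq0$.

**Lemma 6.** *If $L$ is an invertible pencil, every entry of $L^{-1}$ has height at most $w(L)$.*

*Proof.* We use induction on the dimension $N$, the case $N=0$ being empty. Constant changes of basis do not affect the claim. If there is a nonzero proper tight subspace, apply Lemma 5, induction and (2).

Otherwise put $L$ in $h$-Hessenberg form, with $h=w(L)$. If $h=0$, then $L$ is triangular with nonzero constant diagonal, so $L^{-1}$ is polynomial.

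If $h\ge1$, delete the first row and the last column. The remaining pencil $B$ is $(h-1)$-Hessenberg. For each nonzero subspace $U$ of its domain,
$$\dim B[U]\ge\dim L[U]-1\ge\dim U,$$
because $U$ is not tight for $L$. So $B$ is invertible. By induction the entries of $B^{-1}$ have height at most $h-1$, and (3) finishes the proof. ∎

## 3. Height equals width

The next construction is the usual linearization of a formula, as in [5, 12]. We keep track of its shape.

**Lemma 7.** *A formula of depth at most $h$ has value $bB^{-1}c$, where $b,c$ are constant and $B$ is an invertible $h$-Hessenberg pencil.*

*Proof.* For a scalar use $B=(1)$. For a variable $x$ use $\left(\begin{smallmatrix}1&-x\\0&1\end{smallmatrix}\right)$, whose inverse has top right entry $x$.

Suppose $r_i=b_iB_i^{-1}c_i$ for $i=1,2$. For $r_1+r_2$ use $B_1\oplus B_2$ with borders $(b_1,b_2)$ and $(c_1;c_2)$. For $r_1r_2$ use
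$$\begin{pmatrix}B_1&-c_1b_2\\0&B_2\end{pmatrix}$$
with borders $(b_1,0)$ and $(0;c_2)$. Both pencils are $h$-Hessenberg if $B_1$ and $B_2$ are.

If $r=bB^{-1}c\ne0$, then by (3) $r^{-1}$ is the bottom left entry of the inverse of $\left(\begin{smallmatrix}-b&0\\B&c\end{smallmatrix}\right)$. This pencil is $(h+1)$-Hessenberg if $B$ is $h$-Hessenberg. ∎

For a row $b$ of degree at most one, write $bU=0$ if all its coefficient rows vanish on $U$. For such a column $c$, write $c\in V$ if all its coefficient columns lie in $V$. Call a realization $d+bL^{-1}c$ of dimension $N$ *reduced* if, for every tight $U$, every constant row $q$ and every constant column $p$:

1. $(b-qL)U=0$ implies $U=0$;
2. $c+Lp\in L[U]$ implies $U=K^N$.

A realization that is not reduced can be shortened. If condition 1 fails, replace $(b,d)$ by $(b-qL,\ d+qc)$. The value is unchanged, and by (2) the block $L|U$ can now be deleted. If condition 2 fails, replace $(c,d)$ by $(c+Lp,\ d-bp)$ and delete $L/U$. In particular, realizations of least dimension are reduced.

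The following lemma adapts the comparison of minimal and arbitrary representations due to Cohn and Reutenauer [5].

**Lemma 8.** *Let $d+bL^{-1}c=\delta+\beta B^{-1}\gamma$ be two realizations, the first one reduced. Then $w(L)\le w(B)$.*

*Proof.* Let $C=B\oplus L$ have dimension $m$. The pencil
$$Z=\begin{pmatrix}B&0&\gamma\\0&L&c\\-\beta&b&\delta-d\end{pmatrix}$$
is singular, because the Schur complement of $C$ is zero. By Cohn's criterion there is $\tilde U\subseteq K^{m+1}$ such that $\tilde V=Z[\tilde U]$ has smaller dimension.

Let $U=\tilde U\cap(K^m\oplus0)$, and let $V$ be the projection of $\tilde V$ to $K^m$. Since $C[U]\subseteq V$,
$$\dim\tilde U-1\le\dim U\le\dim C[U]\le\dim V\le\dim\tilde V\le\dim\tilde U-1.$$
Equality holds throughout. Therefore:

* $U$ is tight for $C$, and $V=C[U]$;
* $\tilde U$ contains a vector $(p_B;p;1)$;
* $\tilde V$ is the graph of a linear form on $V$, which we extend to a row $(q_B,q)$.

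Let $U_B,U_L$ be the projections of $U$ to the two summands of $K^m$. Let $U^B,U^L$ be its intersections with them. Use the same notation for $V$. Then
$$B[U_B]\subseteq V_B,\quad L[U^L]\subseteq V^L,\qquad B[U^B]\subseteq V^B,\quad L[U_L]\subseteq V_L.$$
In each of these two pairs of inclusions, the source dimensions add up to $\dim U$, and the target dimensions add up to $\dim V=\dim U$. By Cohn's criterion, all four sources are tight and all four inclusions are equalities.

Applying $Z$ to $(0;u;0)$ with $u\in U^L$ gives $(b-qL)U^L=0$. So $U^L=0$, and hence $V^L=0$. Applying $Z$ to $(p_B;p;1)$ gives $c+Lp\in V_L=L[U_L]$. So $U_L$ and $V_L$ are the whole domain and codomain of $L$.

The first projection therefore identifies $C|U$ with $B|U_B$. The second identifies $(C|U)/U^B$ with $L$. By Lemma 5, $w(L)\le w(C|U)\le w(B)$. ∎

**Proof of Theorem 2.** Let $L$ be the core of any reduced realization of $r$. Lemma 6 gives $\operatorname{ht}(r)\le w(L)$. Lemmas 7 and 8 give $w(L)\le\operatorname{ht}(r)$.

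To compute the height, start with the realization of Lemma 7 and shorten it until it is reduced. Then find the least $h$ with $w(L)\le h$. Both "not reduced" and "$w(L)\le h$" assert that one of finitely many polynomial systems has a solution over $K$. For the listed fields this is decidable, by exhaustion or by Tarski's quantifier elimination, and a solution can be found by enumeration. ∎

We will use the theorem in the following form.

**Lemma 9.** *Let $r=bL^{-1}c$ with $b,c$ constant. Suppose that for every tight $U$, $bU=0$ implies $U=0$, and $c\in L[U]$ implies $U=K^N$. Then $\operatorname{ht}(r)=w(L)$.*

*Proof.* Take variables $y,z$ not occurring in $L$. Comparing coefficients of $y$ and of $z$ shows that the realization $(yb)L^{-1}(cz)$ is reduced. The preceding proof and Lemma 6 give $w(L)=\operatorname{ht}(yrz)\le\operatorname{ht}(r)\le w(L)$. ∎

**Example.** Let $L=(x_{i+j})$ be the $n\times n$ Hankel matrix. If $y^TLu=0$ for constant vectors $y,u$, then $(\sum y_it^i)(\sum u_jt^j)=0$, so $y=0$ or $u=0$. Hence $L[U]=K^n$ for all $U\neq0$. There are no nonzero proper tight subspaces, and (1) with $j=1$ gives $w(L)=n$. So every entry of $L^{-1}$ has height $n$. Reutenauer's theorem thus holds already for Hankel matrices, and by reversing the columns, for Toeplitz matrices.

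## 4. Proof of Theorem 1

### 4.1 The optimal formula

Take an ordering attaining $w(G)$, and order the columns of $I-A$ by it. The sets $S_{j-1}\cup\Gamma(S_j)$ increase with $j$ and have at most $j-1+w(G)$ elements. Order the rows so that each of these sets is an initial segment. By (1), $I-A$ is now $w(G)$-Hessenberg.

Starting with $B=I-A$, invert square submatrices $B$ by the first applicable rule below. Submatrices always inherit the two orders just fixed.

0. If $B$ is empty or $B=(1)$, return $B$.
1. Suppose a nonempty proper set $J$ of columns has all its nonzero entries in $|J|$ rows. Then $B$ is block triangular up to permutations. Invert the two diagonal blocks recursively and use (2).
2. Otherwise delete the first row and the last column, invert the rest recursively, and use (3).

*The recursion is well defined.* A *transversal* is a choice of nonzero entries, one in each row and each column. The matrix $I-A$ has one, namely its original diagonal. In rule 1, a transversal of $B$ restricts to both diagonal blocks. In rule 2, each nonempty proper set $J$ of columns meets at least $|J|+1$ rows. So the remaining matrix has a transversal by Hall's theorem.

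A submatrix with a transversal has nonzero determinant when the variables are made to commute. To see this, rename $1-x_{\mu\mu}$ and $-x_{\mu\nu}$ as new variables. The nonzero entries are then distinct variables and ones, with at most one entry $1$ in each row. Distinct transversals give distinct monomials, so nothing cancels.

Thus every matrix met satisfies Cohn's criterion and is invertible. Each inverted element $s$ becomes, up to sign, a ratio of two nonzero determinants in commuting variables. If $K$ is infinite, the formula is therefore defined at some scalar point. Multiplying that point by $I_d$ shows that its Zariski-open domain of $d\times d$ weights is nonempty.

*Depth.* We show by induction on the dimension that an $h$-Hessenberg $B$ is inverted with depth at most $h$. In rule 1, the coordinate subspace $K^J$ is tight. By Lemma 5, both blocks are $h$-Hessenberg in the inherited orders, and (2) adds no inversion. If $h=0$, rule 0 or rule 1 applies. So in rule 2 we have $h\ge1$. The smaller matrix is $(h-1)$-Hessenberg, and (3) adds one to the depth.

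*Cost.* In dimension $N$, rule 2 uses one inversion and $O(N^2)$ other operations, and lowers the dimension by one. Rule 1 with blocks of dimensions $N_1,N_2$ uses $O(N_1N_2N)$ operations. Since $N^3-N_1^3-N_2^3=3N_1N_2N$, the total is $O(n^3)$, with at most $n$ inversions. This proves (a). ∎

The recursion extends the classical transfer-matrix, or marching, method for banded systems [2]. For example, let $M$ be block tridiagonal with $M_{ii}=a_i$, $M_{i,i+1}=b_i$ and $M_{i+1,i}=c_i$. Put $p_{n+1}=0$, $p_n=1$ and $p_{i-1}=-c_{i-1}^{-1}(a_ip_i+b_ip_{i+1})$. Then
$$(M^{-1})_{i1}=p_i\,(a_1p_1+b_1p_2)^{-1},$$
which has depth two for every $n\geq 2$.

### 4.2 The lower bound

A *rational series* is an element $f=bL^{-1}c$, where $L=I-\sum_xC_x\,x$ and $b,c$ are constant. The coefficient of a word $\gamma=x_k\cdots x_1$ is $bC_\gamma c$, where $C_\gamma=C_{x_k}\cdots C_{x_1}$. Suppose this coefficient is nonzero exactly when $\gamma$ is a walk from $\alpha$ to $\omega$. The series $W_{\omega\alpha}$ is an example.

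Choose such a representation of least dimension $N$. The vectors $c_\gamma=C_\gamma c$ span $K^N$, and the rows $bC_\gamma$ have zero common kernel. Otherwise we could pass to an invariant subspace or a quotient.

The tight subspaces of $L$ are the subspaces $U$ invariant under all $C_x$, and they satisfy $L[U]=U$. So Lemma 9 gives $\operatorname{ht}(f)=w(L)$. It remains to prove $w(G)\le w(L)$.

*A grading by vertices.* Since the rows $bC_\gamma$ have zero common kernel, $c_\gamma\ne0$ exactly when $\gamma$ can be continued to a word in the support. By our assumption on $G$, this means that $\gamma$ is a walk starting at $\alpha$.

Let $H_v$ be the span of the $c_\gamma$ for walks $\gamma$ from $\alpha$ to $v$. For an edge $e:\nu\to\mu$, the matrix $C_e$ maps $H_\nu$ into $H_\mu$ and kills every other $H_v$. Also, $b$ kills $H_v$ for $v\neq\omega$. Hence each row $bC_\gamma$ is nonzero on at most one $H_v$. If $\sum_v z_v=0$ with $z_v\in H_v$, every such row kills every $z_v$, so all $z_v=0$. Thus $K^N=\bigoplus_vH_v$.

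Fix any order of the summands. For $z\ne0$, let $\operatorname{in}(z)$ be its last nonzero component. For a subspace $U$, let $\operatorname{gr}U$ be the span of the $\operatorname{in}(z)$ with $0\neq z\in U$. This is the associated graded space of $U$, so it has the same dimension as $U$. Each nonzero vector of $H_v\cap\operatorname{gr}U$ has the form $\operatorname{in}(z)$ with $z\in U$.

*From a flag to an ordering.* Take flags satisfying (1) with $h=w(L)$. Since $L_0=I$, we have $U_{j-1}\subseteq\partial_j$, and so
$$\dim\big(\operatorname{gr}\partial_j/\operatorname{gr}U_{j-1}\big)\le h.\tag{4}$$
Define
$$P_j=\{v:\ c_\gamma\in\operatorname{gr}U_j\text{ for some walk $\gamma$ from $\alpha$ to }v\}.$$
These sets increase from $P_0=\varnothing$ to the whole vertex set $P_N$. Each step adds at most one vertex, because $\operatorname{gr}U_j$ and $\operatorname{gr}U_{j-1}$ differ in only one summand.

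Let $\mu\in\Gamma(P_j)\setminus P_{j-1}$. There is an edge $e:\nu\to\mu$ and a walk $\gamma$ from $\alpha$ to $\nu$ such that $c_\gamma=\operatorname{in}(z)$ for some $z\in U_j$. Since $C_e$ kills the other components of $z$,
$$c_{e\gamma}=C_ez\in\partial_j\cap H_\mu\subseteq\operatorname{gr}\partial_j.$$
But $c_{e\gamma}\notin\operatorname{gr}U_{j-1}$, because $\mu\notin P_{j-1}$. So the quotient in (4) has a nonzero component at every such $\mu$. Therefore
$$|\Gamma(P_j)\setminus P_{j-1}|\le h.$$
Ordering the vertices by the step at which they enter $P_j$ gives $w(G)\le h$. This proves (b). ∎

## 5. Formula size

The number three below comes from the three-branch argument for searching trees, due to Parsons [15].

### 5.1 The lower bound in Theorem 3

Let $R_k$ be the ring of elements of height at most $k$. We prove by induction on $k$:

> *Every formula of size less than $3^k$ has its value in $R_k$.*

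For $k=0$ the value is a scalar. Assume the statement for $k$, and take a formula of size less than $3^{k+1}$ with value $r\neq0$. The parent of a maximal subformula of value zero is a sum, and we may replace that sum by its other summand. So we may assume that every gate has nonzero value.

Call a gate *light* if its subformula has size less than $3^k$, and *heavy* otherwise. The value of a light gate is a unit of $R_k$, by the induction hypothesis applied to its subformula and to the inverse of that subformula.

Minimal heavy gates have disjoint subformulas, so there are at most two of them. Each is a variable, or a sum or product of two light gates. Its value therefore lies in $R_k$.

*Fractional linear maps.* Identify $y\in\mathbb F$ with the line $(y;1)\mathbb F$ in $\mathbb F^2$, and $\infty$ with $(1;0)\mathbb F$. The group $\mathrm{GL}_2(R_k)$ acts on these lines. For a unit $a$ of $R_k$, the maps
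$$y\mapsto y+a,\qquad y\mapsto ay,\qquad y\mapsto ya,\qquad y\mapsto y^{-1}\tag{5}$$
are given by
$$\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&a^{-1}\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Passing from a gate with no heavy sibling to its parent applies one of these maps.

Call $y\in\mathbb F$ *simple* if $y=g\cdot0$ for some $g\in\mathrm{GL}_2(R_k)$. Every element of $R_k$ is simple. A simple element is both a right and a left fraction:
$$y=p\,q^{-1}=\tilde q^{\,-1}\tilde p,\qquad p,q,\tilde p,\tilde q\in R_k.$$
Here $(p;q)$ is the second column of $g$, and $(\tilde q,-\tilde p)$ is the first row of $g^{-1}$. In particular, simple elements lie in $R_{k+1}$.

If there is at most one minimal heavy gate, then $r$ is simple and we are done.

*Two minimal heavy gates.* Let $y$ be the value at their lowest common ancestor. Then $y=y_1+y_2$ or $y=y_1y_2$, with $y_1,y_2$ simple. So $y\in R_{k+1}$. Write $y_1=q_1^{-1}p_1$ and $y_2=p_2q_2^{-1}$ over $R_k$. In both cases $q_1yq_2\in R_k$. Hence, for every $z\in R_k$ with $z\neq y$,
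$$(y-z)^{-1}=q_2\,(q_1yq_2-q_1zq_2)^{-1}q_1\in R_{k+1}.\tag{6}$$

The rest of the formula has size less than $3^{k+1}-2\cdot3^k=3^k$. It computes $r=g\cdot y$, where $g$ is a composition of maps (5). Put $z=g^{-1}\cdot\infty$. Since $r\ne\infty$, we have $z\ne y$.

We claim that $z=\infty$ or $z\in R_k$. Start from $\infty$ and undo the maps (5) one at a time. Translations and multiplications fix $\infty$, and inversion exchanges it with $0$. On a finite value, undoing a map uses the light sibling's subformula at most once. So a finite $z$ has a formula of size less than $3^k$, and the claim follows from the induction hypothesis.

If an element of $\mathrm{GL}_2(R_k)$ fixes $\infty$, then it and its inverse are upper triangular. It acts by $t\mapsto(at+e)a'^{-1}$, with $a,e\in R_k$ and $a'$ a unit of $R_k$. So it preserves $R_{k+1}$.

If $z=\infty$, this applies to $g$ and gives $r\in R_{k+1}$. Otherwise it applies to $g'=g\left(\begin{smallmatrix}z&1\\1&0\end{smallmatrix}\right)$. Since $r=g'\cdot(y-z)^{-1}$, equation (6) gives $r\in R_{k+1}$.

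This completes the induction. Taking $k=h-1$ shows that height $h$ requires size at least $3^{h-1}$. ∎

### 5.2 Sharpness

Let $\mathbf 1$ denote an all-ones column. Define
$$F_1=(0),\qquad F_{h+1}=(F_h\oplus F_h\oplus F_h)+\mathbf 1\mathbf 1^T.$$
With $N=3^{h-1}$, put
$$L=\operatorname{diag}(x_1,\dots,x_N)+F_h,\qquad t_h=\mathbf 1^TL^{-1}\mathbf 1.$$

Let $\operatorname{supp}U$ be the set of coordinates not vanishing on $U$. Then $L[U]\supseteq K^{\operatorname{supp}U}$. So $L$ is invertible, and every tight $U$ is a coordinate subspace with $L[U]=U$. Lemma 9 gives $\operatorname{ht}(t_h)=w(L)$.

We have $t_1=x_1^{-1}$, and the Sherman–Morrison identity gives
$$t_{h+1}=1-(1+t_h+t_h'+t_h'')^{-1},$$
where the three copies use disjoint variables. So $t_h$ has a formula of size $3^{h-1}$, and $\operatorname{ht}(t_h)\le h$ by Section 5.1. It remains to show $w(L)\ge h$.

*Claim. For every ordering of the indices there is an index $v$ such that the submatrix of $F_h$ with rows after $v$ and columns before $v$ has rank at least $h-1$.*

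This is trivial for $h=1$. For $F_{h+1}$, choose such an index within each of the three blocks, and name them $v_1<v_2<v_3$. Let $E$ be the submatrix of $F_h$ belonging to $v_2$. Take the same rows and columns of $F_{h+1}$, together with row $v_3$ and column $v_1$. The result is
$$\begin{pmatrix}E+\mathbf 1\mathbf 1^T&\mathbf 1\\ \mathbf 1^T&1\end{pmatrix},$$
which has rank $\operatorname{rank}E+1\ge h$. So $v_2$ satisfies the claim.

Now take any complete flag $(U_j)$. Order the indices so that each $\operatorname{supp}U_j$ is an initial segment. Choose $v$ as in the claim, let $S$ be the set of indices before $v$, and let $j$ be least with $v\in\operatorname{supp}U_j$.

Then $U_{j-1}$ is a subspace of $K^S$ of codimension $|S|-(j-1)$, and $\partial_j\supseteq K^{S\cup\{v\}}+F_hU_{j-1}$. Therefore
$$\dim\partial_j\ge(|S|+1)+(h-1)-\big(|S|-(j-1)\big)=j-1+h.$$
By (1), $w(L)\ge h$. This proves Theorem 3. ∎

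### 5.3 Proof of Corollary 4

For formulas, combine Theorems 1 and 3.

For a regular expression, work over $K=\mathbb R$. Replace the empty language by $0$, the empty word by $1$, union by sum, and concatenation by product. Replace $e^*$ by $(1-\lambda e)^{-1}$, where $\lambda>0$ is chosen so that the constant term of $\lambda e$ is less than $1$.

By induction, each subexpression gives a power series with nonnegative coefficients whose support is its language. Every inverted series has nonzero constant term. Hence all pencils in the construction of Lemma 7 have invertible constant term, and that construction is valid both in $\mathbb F$ and in the ring of power series.

We obtain a formula for a rational series supported exactly on the walks from $\alpha$ to $\omega$. Its size is the number of letters in the regular expression. By Theorem 1(b) its value has height at least $w(G)$, and Theorem 3 gives the bound.

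For the complete digraph with loops, $\Gamma(S_1)$ is the whole vertex set, so $w(G)=n$. ∎
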